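\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{a4}
\newtheorem{Theorem}{Theorem}
\newtheorem{Problem}{Problem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\em Proof.} }{\hfill$\Box$\par\medskip}

\def\ad{{\rm ad}\,}
\def\End{{\rm End}}
\def\Nrd{{\rm Nrd}}
\def\Trd{{\rm Trd}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\s{{\mathfrak s}}
\def\p{{\mathfrak p}}
\def\nil{{\mathfrak u}}
\def\so{{\mathfrak{so}}}
\def\q{{\bf q}}
\def\eps{\varepsilon}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}

\title{Isomorphism Testing of Semisimple Lie Algebras\\ over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm which decides whether two semisimple Lie algebras over a
number field are isomorphic. Given oracles for factoring integers and
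polynomials over finite fields, it runs in polynomial time, with no bound on
the rank or on the degree of the field. We deduce that, with the same oracles,
conjugacy of semisimple matrix Lie algebras over number fields is equivalent
to graph isomorphism.
\end{abstract}

\section{Introduction}

Two complex semisimple Lie algebras are isomorphic exactly when they have the
same Dynkin diagram, and the diagram can be computed from the structure
constants, as explained by de Graaf \cite{dG}. Over a number field a single
diagram can belong to infinitely many algebras. These are classified by Galois
cohomology, but the classification does not come with an efficient test. The
splitting field of a Cartan subalgebra typically has degree exponential in the
rank. So does the dimension of the Clifford algebras which are needed to tell
the forms apart.

Following \cite{IR}, an {\em ff-algorithm} is a deterministic algorithm which
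may call oracles for factoring integers and for factoring polynomials over
finite fields. In the two problems below the number field $k$ is part of the
input.

\begin{Problem}\label{iso}
Given the structure constants of two semisimple Lie algebras over $k$, decide
whether they are isomorphic.
\end{Problem}
\begin{Problem}\label{conj}
Given bases of two semisimple subalgebras of $\mathfrak{gl}_n(k)$, decide
whether they are conjugate under ${\rm GL}_n(k)$.
\end{Problem}

The associative analogue of Problem~\ref{iso} is well understood. R\'onyai
\cite{Ro92} showed that deciding whether a central simple algebra has a given
index is in ${\rm NP}\cap{\rm coNP}$, and Ivanyos and R\'onyai \cite{IR} gave a
polynomial-time ff-algorithm based on maximal orders. For Lie algebras much
less is known. Decidability follows from general work of Sarkisyan \cite{Sar}
on linear algebraic groups, which gives no polynomial bound. De Graaf,
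Harrison, P\'\i lnikov\'a and Schicho \cite{GHPS} recognise
$\mathfrak{sl}_3(\QQ)$ by passing to an associative algebra, and we also use
this idea. We know of no earlier polynomial bound for unbounded rank, even
for deciding whether a rational Lie algebra is split.

Grochow \cite{Gro} proved that over $\CC$ Problem~\ref{conj} is equivalent to
graph isomorphism. His reduction begins by identifying the simple ideals and
their outer automorphisms from the Dynkin diagram, and this step fails over a
number field.

Here we settle both problems. We compute the local invariants of the large
algebras without constructing them. For each place we pass to a number field
with the same completion, over which the Lie algebra is given by an explicit
form. In the hardest case we then cut this form into pieces of rank at most $3$.

\begin{Theorem}\label{main}
There is a polynomial-time ff-algorithm for Problem~\ref{iso}.
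\end{Theorem}

\begin{Theorem}\label{gi}
Problem~\ref{conj} is equivalent to graph isomorphism under polynomial-time
ff-reductions.
\end{Theorem}

The answers of the oracles can be checked in polynomial time, and can be found
in quantum polynomial time. So Problem~\ref{iso} lies in
${\rm NP}\cap{\rm coNP}$ and in BQP. By comparing an algebra with the split one
of the same type, we can decide whether it has a Chevalley basis. By Babai's
theorem \cite{Bab}, Problem~\ref{conj} has a quasipolynomial-time ff-algorithm.

Some oracle seems unavoidable. The forms of $\mathfrak{sl}_2(\QQ)$ correspond
to quaternion algebras, and under GRH quadratic residuosity has a randomised
reduction to deciding whether these are split \cite{Ro88}. Note also that we
do not construct an isomorphism. Doing so for $\mathfrak{sl}_n(\QQ)$ would
solve the explicit isomorphism problem for $M_n(\QQ)$, for which a
polynomial-time ff-algorithm is known only when $n$ is bounded \cite{IRS}.

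\section{The main algorithm}
\label{algorithm}

Number fields are given as subfields of $\CC$. Over such fields the following
can be done in deterministic polynomial time: linear algebra, diagonalising
forms, factoring polynomials \cite{Len}, adjoining a bounded number of
algebraic numbers, approximating algebraic numbers, and finding a Cartan
subalgebra \cite{GIR}. With the oracles we can also decompose primes \cite{BL}.

Let $\g$ be semisimple over a field $K$ of characteristic $0$. The Galois group
of $K$ acts on the Dynkin diagram $\Delta$, and hence on the dominant weights.
We number the fundamental weights $\omega_i$ as in Bourbaki. For a dominant
weight $\lambda$, let $V(\lambda)$ be the irreducible module over $\overline K$,
and let $K(\lambda)$ be the fixed field of the stabiliser of $\lambda$.
The image $A(\lambda)$ of the enveloping algebra $U(\g)$ in $\End\,V(\lambda)$
is a central simple $K(\lambda)$-algebra, the {\em Tits algebra} of $\lambda$.
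We write $\beta(\lambda)$ for its Brauer class. These classes commute with
extension of scalars, and they vanish if $\g$ is quasi-split. On weights fixed
by the Galois group, $\beta$ is additive and vanishes on the root lattice.
For all this see \cite{Tits} and \cite[\S27]{KMRT}.

A {\em local extension} of a number field $K$ at a place $v$ is a finite
extension $K'$, with a place $v'$ above $v$ such that $K'_{v'}=K_v$. Passing to
a local extension does not change Hasse invariants at $v$.

We assume in this section and the next that $\g$ is absolutely simple. The
algorithm computes a list of invariants of $\g$. Each step is explained and
justified in Section~\ref{analysis}.

\begin{enumerate}
\item Input: an absolutely simple Lie algebra $\g$ over a number field $K$.
\item Output: the diagram $\Delta$ with its Galois action, the signature of the
Killing form at each real place, and the Hasse invariants of $\beta(\omega_i)$
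for each minuscule weight $\omega_i$.
\item Compute the signatures, a Cartan subalgebra $\h$, the root system and
$\Delta$. Let $l$ be the rank.
\item If $l\le8$, pass to the splitting field of $\h$ and write down the
minuscule modules. Compute the Galois action, the algebras $A(\omega_i)$ and
their invariants, and stop.
\item Otherwise $\g$ is classical.
\begin{enumerate}
\item Construct the natural module $V=V(\omega_1)$ over a field generated by
two roots. Compute $A=A(\omega_1)$, its centre $E$ and its invariants.
\item Find the Galois action, from $E$ in type $A_l$ and from a Pfaffian in
type $D_l$.
\item In type $A_l$, put $\beta(\omega_i)=i\beta(\omega_1)$ whenever
$K(\omega_i)=E$.
\end{enumerate}
\item The minuscule weights $\omega_i$ which remain are those of
Table~\ref{large}. For each of them, replace $K$ by $K(\omega_i)$, and find a
finite set of places outside which the invariants vanish. Treat each place $v$
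of this set as follows.
\begin{enumerate}
\item If the type is $A_l$ and $v$ splits in $E$, the invariant is $i$ times
that of $A$ at a place above $v$. Go on to the next place.
\item Let $m\le2$ be the index of $A\otimes_KK_v$. Find a local extension $K'$
and an idempotent $e\in A\otimes_KK'$ of reduced rank $m$. Compute and
diagonalise the invariant form on $(A\otimes_KK')e$.
\item If $m=1$, the form is quadratic or hermitian. Obtain the invariant as a
sum of Hilbert symbols.
\item If $m=2$, the type is $D_l$ and the form is skew-hermitian. Treat the
pieces in formula (\ref{pieces}) as in Step 4, and add up their invariants.
\end{enumerate}
\end{enumerate}

\begin{table}
\caption{Tits algebras which are too large to construct}
\label{large}
$$\begin{array}{c|c|c|c}
\mbox{Type}&i&A(\omega_i)&\mbox{Degree}\\
\hline
A_l,\ l\mbox{ odd},\ E\ne K&(l+1)/2&\mbox{discriminant algebra}&\binom{l+1}{i}\\
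B_l&l&\mbox{even Clifford algebra}&2^l\\
D_l&l-1,\ l&\mbox{half-spin algebra}&2^{l-1}\\
\hline
\end{array}$$
\end{table}

\paragraph{Comparing two algebras.}
An isomorphism of Lie algebras induces an isomorphism of their diagrams.
The next result says which diagram isomorphisms arise. It is a known
consequence of theorems of Kneser, Harder and Chernousov (compare \cite{Gar}),
and we include the deduction.

\begin{Proposition}\label{crit}
Let $\g,\g'$ be absolutely simple over a number field $K$. An isomorphism
$\phi:\Delta\to\Delta'$ of their diagrams is induced by a $K$-isomorphism
$\g\to\g'$ if and only if
\begin{enumerate}
\item[\rm(a)] $\phi$ commutes with the Galois action,
\item[\rm(b)] $\beta(\omega_i)=\beta(\omega'_{\phi(i)})$ for every minuscule
weight $\omega_i$, and
\item[\rm(c)] the Killing forms have equal signatures at every real place.
\end{enumerate}
\end{Proposition}
\begin{proof}
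The conditions are clearly necessary, so suppose that they hold. Let $G$ be the
adjoint group of $\g$, and let $\tilde G$ be its simply connected cover, with
centre $Z$. By (a), the isomorphisms over $\overline K$ which induce $\phi$ form
a $G$-torsor, with class $\xi\in H^1(K,G)$ say. We must show that $\xi$ is
trivial. The map $H^1(K,G)\to\prod_vH^1(K_v,G)$ is injective
\cite[Theorem 6.22]{PR}, so we may work at one place $v$.

The image of $\xi$ in $H^2(K,Z)$ is the difference of the Tits classes of $\g'$
and $\g$, and a Tits class is determined by the Tits algebras of the minuscule
weights \cite[\S1, Proposition 7]{Gar}. So by (b) the class $\xi$ comes from
$H^1(K,\tilde G)$. If $v$ is finite then $H^1(K_v,\tilde G)$ is trivial
\cite[Theorem 6.4]{PR}, and we are done. Complex places present no problem.

If $v$ is real, we use the classification of real forms. Condition (a)
separates the algebras $\mathfrak{su}(p,q)$, $p+q\ge3$, from the other forms of
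type $A$. The class $\beta(\omega_1)$ separates $\mathfrak{sl}_n(\RR)$ from
$\mathfrak{sl}_{n/2}(\mathbb H)$, $\mathfrak{sp}_{2l}(\RR)$ from
$\mathfrak{sp}(p,q)$, and $\so(p,q)$ from $\so^*(2l)$ for $l\ge5$, while
$\so^*(8)\cong\so(6,2)$. The signature determines $\{p,q\}$ in each family, and
it determines the exceptional forms. Hence $\g_v\cong\g'_v$.

It remains to see that a symmetry of $\Delta$ which commutes with complex
conjugation and preserves the Tits algebras is induced by an automorphism of
$\g_v$. In types $A_l$, $E_6$ and $D_l$ with $l$ odd, use a Chevalley
involution defined over $\RR$, which exists by \cite{Ad}. For $\so(p,q)$ use a
reflection, together with triality for $\so(8)$ and $\so(4,4)$. (For the other
forms of $D_4$ only one non-trivial symmetry qualifies.) For $\so^*(2l)$ with
$l\ge6$ even no non-trivial symmetry qualifies, because exactly one half-spin
algebra is split.
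\end{proof}

A Brauer class over a number field is determined by its Hasse invariants, and
there are at most six maps $\phi$. So the output of the algorithm for $\g$ and
$\g'$ tells us exactly which of these maps are induced by isomorphisms.

\section{Analysis of the algorithm}
\label{analysis}

We begin with two subroutines. The first also carries out Step 3. It never
works with more than two roots or weights at a time.

\begin{Lemma}\label{weights}
The root system of a semisimple Lie algebra $\g$ over a number field $K$ can be
computed in polynomial time. So can the weights, with multiplicities, of any
$\g$-module $M$ given by matrices over a number field $F\supseteq K$.
\end{Lemma}
\begin{proof}
Let $x_1,\ldots,x_l$ be a basis of $\h$. Two distinct weights of $M\oplus\g$
agree on $x=\sum_jt^jx_j$ for at most $l$ integers $t$. So a polynomial number
of trials finds an $x$ which separates all the weights, and we recognise it as
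one with the greatest number of distinct eigenvalues.

We name a weight $\mu$ by the algebraic number $\mu(x)$. Its weight space is an
eigenspace of $x$, and is defined over $F(\mu(x))$. Similarly the root spaces
for $\pm\alpha$, and hence the coroot $h_\alpha$, are defined over
$K(\alpha(x))$. So the integer $\mu(h_\alpha)$ can be computed in
$F(\mu(x),\alpha(x))$. Taking $M=\g$ gives the Cartan integers, from which we
choose a base. We keep this base for all later calls.
\end{proof}

\begin{Lemma}\label{hasse}
There is a polynomial-time ff-algorithm for the Hasse invariants of a central
simple algebra over a number field.
\end{Lemma}
\begin{proof}
This is essentially in \cite{IR}. The algebra is split at a real place if and
only if the form $\Trd(x^2)$ has positive signature there. Compute a maximal
order $\Lambda$ by \cite{IR}. Only primes $P$ of the centre which divide its
discriminant can have non-zero invariant. Let $P$ have norm $q$, and let
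$J/P\Lambda$ be the radical of $\Lambda/P\Lambda$, computed by \cite{Ro90}.

The completion of $\Lambda$ is a matrix ring over the valuation ring of a
division algebra. So $\Lambda/J$ is a matrix algebra over $\mathbb F_{q^m}$,
where $m$ is the local index. Find $s$ modulo $m$ such that
$\pi z=z^{q^s}\pi$ for all $\pi\in J/J^2$ and all central $z\in\Lambda/J$. The
invariant is $s'/m$, where $ss'\equiv1\pmod m$ \cite[\S\S14, 31]{Rei}.
\end{proof}

\paragraph{Small rank.}
In Step 4 the splitting field of $\h$ has bounded degree over $K$. Over it we
compute a Chevalley basis and the Galois action on the roots. The minuscule
modules are then given by fixed integer matrices. The matrices of the elements
of $\g$ generate $A(\omega_i)$ as a $K$-algebra, and Lemma~\ref{hasse} applies.
The same method works for any semisimple algebra of bounded dimension over a
number field.

\paragraph{The natural module.}
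In Step 5(a), write the roots in the usual coordinates $\eps_j$. Put
$\alpha=\eps_1-\eps_2$. Put $\alpha'=\eps_1-\eps_3$ in type $A_l$, and
$\alpha'=\eps_1+\eps_2$ otherwise. Let $F$ be the field over which
Lemma~\ref{weights} gives $h_\alpha$ and $h_{\alpha'}$. In type $A_l$ let $\nil$
be the sum of the joint eigenspaces of $\ad h_\alpha$ and $\ad h_{\alpha'}$ with
both eigenvalues positive. In the other types let $\nil$ be the sum of the
positive eigenspaces of $\ad(h_\alpha+h_{\alpha'})$. Define $\nil^-$ in the same
way with negative eigenvalues.

In every case $\nil$ is spanned by the root spaces whose root has positive
$\eps_1$-coefficient. So its normaliser $\p$ is the parabolic subalgebra which
stabilises the highest weight line of $V$, and $\g_F=\nil^-\oplus\p$. The
character $\omega_1$ by which $\p$ acts on this line is a known rational
multiple of $y\mapsto{\rm tr}(\ad y|_\nil)$.

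Let $\chi:U(\g_F)\to F$ be the diagonal matrix coefficient of a highest weight
vector. It is determined by the rules
$$\chi(1)=1,\qquad\chi(\nil^-u)=0,\qquad\chi(uy)=\omega_1(y)\chi(u)
\qquad(u\in U(\g_F),\ y\in\p),$$
so it can be evaluated on monomials of bounded length by straightening. Let
$U_2$ be the span of the monomials of length at most $2$. Both $V$ and its dual
are obtained by applying $U_2$ to an extreme weight vector. Hence
$$V\cong U_2/\{u:\chi(U_2u)=0\},$$
and the action of $y\in\g$ is determined by the values $\chi(u'yu)$ with
$u,u'\in U_2$. This gives matrices for $\g$ over $F$, and they generate $A$ as
a $K$-algebra. In type $A_l$ the Galois group acts on $\Delta$ through the
centre $E=K(\omega_1)$. Step 5(c) is valid because $\omega_i-i\omega_1$ lies in
the root lattice.

\paragraph{Pfaffians.}
In type $D_l$ the weights of a half-spin module have the form
$\frac12\sum_js_j\eps_j$, where $s_j=\pm1$ and $\prod_js_j$ is fixed. We define
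the {\em Pfaffian} of the module to be the invariant polynomial on
$\g_{\overline K}$ whose restriction to $\h$ is $\prod_js_j\eps_j$. Write $P_i$
for the Pfaffian of $V(\omega_i)$. Then $P_{l-1}=-P_l$ and
$P_i(y)^2=(-1)^l\det(y|_V)$, and a Galois automorphism $\gamma$ takes $P_i$ to
$P_{\gamma(i)}$.

Take $x\in\h$ as in Lemma~\ref{weights}, with $M=V$. Then $P_i(x)$ is non-zero
and its square is a known element of $K$. We find which square root it is by
approximating the numbers $\eps_j(x)$ to polynomially many bits. Now
$K(\omega_i)=K(P_i(x))$, which completes Step 5(b).

Let $(\ ,\ )$ be the invariant symmetric form on $V$. For any $y$, the value
$P_i(y)$ is a constant times the usual Pfaffian of the alternating form
$(y\,\cdot,\cdot)$, and the value at $x$ determines the constant. So $P_i$ can be
evaluated in polynomial time over any given number field.

\paragraph{The finite set of places.}
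Regard $\g$ as a Lie algebra over $\QQ$, and scale a basis so that the structure
constants are integers. Let $\kappa$ be the determinant of the Killing form on
this basis. In Step 6 we take the real places and the places dividing $\kappa$.

To justify this, let $p$ be a prime not dividing $\kappa$. The $\ZZ_p$-span of
the basis is a Lie algebra with perfect Killing form. By
\cite[Theorem 1.2]{Vas} it is therefore the Lie algebra of an adjoint group
scheme over $\ZZ_p$. This has a Borel subgroup, by Lang's theorem and Hensel's
lemma. So $\g$ is quasi-split at all places above $p$, and its Tits algebras
are split there.

\paragraph{Local idempotents.}
Step 6(a) is valid because $\beta(\omega_i)$ becomes $i\beta(\omega_1)$ over
$E$. In Step 6(b), if the type is $A_l$ then $E\otimes K_v$ is a field and $A$
has a unitary involution, so $m=1$ \cite[Theorem 10.2.2]{Sch}. In types $B_l$
and $D_l$ the algebra $A$ has an orthogonal involution, so $m\le2$, and $m=1$
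in type $B_l$ because the degree is odd. Thus the next lemma applies.

\begin{Lemma}\label{idem}
Let $v$ be a finite or real place of $K$. Let $E$ be either $K$, or a quadratic
extension $K(\sqrt d)$ such that $E_v=E\otimes K_v$ is a field. Let $B$ be
central simple of degree $N\ge2$ over $E$, and let $m$ be the index of
$B\otimes_KK_v$. Suppose that $m=1$, or that $m=2$ and $E=K$. Then a
polynomial-time ff-algorithm finds a local extension $K'$ at $v$ and an
idempotent of reduced rank $m$ in $B\otimes_KK'$. The degree $[K':K]$ is
bounded by a polynomial in $N$.
\end{Lemma}
\begin{proof}
We first find $x\in B$ whose reduced characteristic polynomial $f$ has a
suitable factor $f_1$ over $E_v$, coprime to $f/f_1$.

If $v$ is finite, let $P$ be the prime of $E$ above $v$, and take $\Lambda$ and
$J$ as in Lemma~\ref{hasse}. Find a primitive idempotent of $\Lambda/J$ by
\cite{Ro90}, and lift it to $x\in\Lambda$. The polynomial $f$ modulo $P$
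depends only on $x$ modulo $J$, since $f^N$ reduces to the characteristic
polynomial of $x$ on $\Lambda/P\Lambda$. In the completion of $\Lambda$, the
element $x$ is congruent modulo $J$ to an idempotent of reduced rank $m$. So
$f\equiv(t-1)^mt^{N-m}\pmod P$, and Hensel's lemma gives $f_1$ of degree $m$.

If $v$ is real, let $x$ generate a Cartan subalgebra of $B$ as an
$E$-algebra, so that $f$ is square-free. Then there is an $f_1$ of degree $1$
if $E\ne K$, and one of degree $2$ if $E=K$.

If $E=K$, let $\lambda,\mu$ be the roots of $f_1$ (equal if the degree is $1$),
and put $K'=K(\lambda+\mu,\lambda\mu)$. If $E\ne K$, let $\lambda$ be the root of
$f_1$ and $\mu$ its conjugate over $K_v$, and put
$K'=K(\lambda+\mu,(\lambda-\mu)\sqrt d)$. In both cases $K'\subseteq K_v$, and
$f_1$ is defined over $E\otimes K'$.

To find such a field, run through the pairs $\lambda,\mu$ of complex roots of
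the norm of $f$ from $E$ to $K$. For each pair form $K'$. Test whether it has a
place of local degree $1$ above $v$, and whether $f$ has a factor $f_1$ over
$E\otimes K'$ of the required degree, coprime to $f/f_1$. We have shown that
some pair passes. A polynomial which is $1$ modulo $f_1$ and $0$ modulo $f/f_1$
then takes $x$ to an idempotent $e$ of reduced rank $\deg f_1$.

This rank is $m$, except when $v$ is real, $E=K$ and $m=1$. In that case
$e(B\otimes K')e$ is a quaternion algebra which is split at $v'$. So one of its
standard generators $z$ has $z^2=a$ positive at $v'$. Adjoin $\sqrt a$, and
take $(e+z/\sqrt a)/2$.
\end{proof}

From now on we write $K$ and $v$ for $K'$ and $v'$, and extend scalars in $\g$,
$E$ and $A$. Put $W=Ae$. By \cite[\S\S4, 26]{KMRT}, $\g$ is the Lie algebra of
the special isometry group of a form $\eta$ on $W$. This form is unique up to a
scalar, and we find it by solving the linear equations for invariance.

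\paragraph{The case $m=1$.}
In type $A_l$ the form $\eta$ is hermitian of dimension $2i$ over
$E=K(\sqrt d)$. Then $\beta(\omega_i)$ is the class of the quaternion algebra
$(d,(-1)^i\det\eta)$ \cite[(10.35) and \S27]{KMRT}. In types $B_l$ and $D_l$ the
form is quadratic, with trivial discriminant in type $D_l$. Then
$\beta(\omega_i)$ is its Witt invariant, which is an explicit sum of $O(l^2)$
quaternion classes in the diagonal entries \cite[Chapter V, \S3]{Lam}.
Lemma~\ref{hasse} now completes Step 6(c).

\paragraph{The case $m=2$.}
Here $Q=eAe$ is a quaternion algebra, and $Q_v=Q\otimes K_v$ is a division
algebra. The form $\eta$ is skew-hermitian on the right $Q$-space $W$, which
has dimension $l$. It is not enough to know the isometry class of $\eta$ at
$v$. The two half-spin algebras have different invariants, and we must find
out which belongs to which node.

Let $\q=(q_1,\ldots,q_r)$ be a list of $r\ge2$ non-zero pure quaternions in
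$Q_v$. Let $\s(\q)$ be the Lie algebra of the diagonal skew-hermitian form with
these entries, on a basis $w_1,\ldots,w_r$. It has type $D_r$, and it contains
the $Q_v$-linear map $y(\q):w_j\mapsto w_jq_j$. The eigenvalues of $y(\q)$ on
the natural module are the square roots of the scalars $q_j^2$. So the two
Pfaffians take $y(\q)$ to the two square roots of $\prod_jq_j^2$.

Suppose that one of these roots, $\theta$, lies in $K_v$. Let $S(\q;\theta)$ be
the half-spin module whose Pfaffian takes the value $\theta$ at $y(\q)$. Its
highest weight is fixed by the Galois group of $K_v$. Write
$I(\q;\theta)\in\QQ/\ZZ$ for the Hasse invariant of its Tits algebra. This does
not depend on the order of the list. The following lemma is a version of
Dejaiffe's description \cite{Dej} of the Clifford algebra of an orthogonal sum.

\begin{Lemma}\label{add}
If $I(\q;\theta)$ and $I(\q';\theta')$ are defined, then
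$I(\q,\q';\theta\theta')=I(\q;\theta)+I(\q';\theta')$.
\end{Lemma}
\begin{proof}
Comparing weights shows that the restriction of $S(\q,\q';\theta\theta')$ to
$\s(\q)\oplus\s(\q')$ is
$$\bigl(S(\q;\theta)\otimes S(\q';\theta')\bigr)\oplus
\bigl(S(\q;-\theta)\otimes S(\q';-\theta')\bigr).$$
The summands are irreducible and non-isomorphic, and their highest weights are
fixed by the Galois group. So the projection $\pi$ onto the first summand lies
in the image of $U(\s(\q)\oplus\s(\q'))$, and hence in the Tits algebra $C$ of
$S(\q,\q';\theta\theta')$. The algebra $\pi C\pi$ contains the tensor product of
the Tits algebras of $S(\q;\theta)$ and $S(\q';\theta')$, and equals it by
dimension. Finally, $\pi C\pi$ is Brauer equivalent to $C$.
\end{proof}

Now let $\q=(q_1,\ldots,q_l)$ be the diagonal of $\eta$, so that $y(\q)\in\g$,
and compute $\theta=P_i(y(\q))\in K$. The invariant which we want is
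$I(\q;\theta)$. Put $a_j=q_j^2$ and $b_j=a_1\cdots a_j$, so that $b_0=1$ and
$b_l=\theta^2$. For $0\le j\le l$ we define a list $R_j$ and scalars $c_j,t_j$.
\begin{itemize}
\item If $b_j$ is a square in $K_v$, let $R_j$ be empty, let $c_j=1$, and let
$t_j$ be a square root of $b_j$. We choose $t_0=1$ and $t_l=\theta$.
\item Otherwise let $R_j=(r_j)$, where $r_j\in Q_v$ is pure and $r_j^2=b_j$, and
let $c_j=t_j=b_j$.
\end{itemize}

To find $r_j$, note that $K_v(\sqrt{b_j})$ splits $Q_v$, as does every quadratic
extension of $K_v$. Apply Lemma~\ref{idem} to $Q\otimes K(\sqrt{b_j})$. We obtain
a local extension $K_j$ of bounded degree and a non-zero element
$z_1+z_2\sqrt{b_j}$ of reduced norm $0$, with $z_1,z_2\in Q\otimes K_j$. As
$Q\otimes K_j$ is a division algebra, $z_2$ is invertible. Put
$r_j=z_2^{-1}z_1$. Then
$$0=\Nrd(r_j+\sqrt{b_j})=\Nrd(r_j)+b_j+\Trd(r_j)\sqrt{b_j},$$
so $r_j$ is pure and $r_j^2=b_j$. When $b_j$ is a square in $K_v$ we take the
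local extension $K_j=K(t_j)$ instead.

In both cases $t_j^2=b_jc_j$. For $1\le j\le l$ put
$\theta_j=c_{j-1}t_j/t_{j-1}$. Then
$$\theta_j^2=c_{j-1}a_jc_j,\qquad\qquad
\prod_{j=1}^l\theta_j=\theta\prod_{j=1}^{l-1}c_j.$$
The list $(R_{j-1},q_j,R_j)$ has length $2$ or $3$. Indeed, if $R_{j-1}$ and
$R_j$ were both empty then $a_j=q_j^2$ would be a square in $K_v$, which is
impossible in a division algebra. So $I(R_{j-1},q_j,R_j;\theta_j)$ is defined.
Together these lists are a rearrangement of $\q$ and the lists $(r_j,r_j)$.
Applying Lemma~\ref{add} to both arrangements gives
\begin{equation}\label{pieces}
I(\q;\theta)=\sum_{j=1}^lI(R_{j-1},q_j,R_j;\theta_j)
-\sum_{j:\,R_j\ne\emptyset}I(r_j,r_j;c_j).
\end{equation}

Each term involves a Lie algebra of dimension $6$ or $15$, defined over the
compositum in $K_v$ of at most two of the fields $K_j$. This compositum is the
factor of their tensor product which has a place above both chosen places.
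It is a local extension of bounded degree. So we can construct the two
half-spin modules as in Step 4, select the right one by its Pfaffian, and
apply Lemma~\ref{hasse}. This completes Step 6(d).

\paragraph{Running time.}
There are polynomially many places $v$, and fewer than $2l$ terms in
(\ref{pieces}). Each $b_j$ is a product of at most $l$ numbers of polynomial
size, and each term is computed independently of the others. Hence every
object above, including every field, is obtained from the input by a chain of
boundedly many polynomial-time computations. So the whole algorithm is a
polynomial-time ff-algorithm. With Proposition~\ref{crit}, this proves
Theorem~\ref{main} for absolutely simple algebras.

\section{General semisimple algebras}
\label{general}

\paragraph{Simple algebras.}
Let $\g$ and $\g'$ be simple over $k$. Their centroids $\Omega$ and $\Omega'$
are number fields, which we compute as the centralisers of $\ad\g$ and
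$\ad\g'$. The components $\Delta_\tau$ of the diagram of $\g$ correspond to the
$k$-embeddings $\tau:\Omega\to\CC$. Fix one such $\tau$, with image $K$. This
makes $\g$ an absolutely simple $K$-algebra, with diagram $\Delta_\tau$.

A $k$-isomorphism $\g\to\g'$ carries $\Omega$ to $\Omega'$. So it is $K$-linear
for exactly one $k$-embedding $\tau'$ of $\Omega'$ with image $K$. We list these
embeddings and apply the main algorithm for each of them. This finds all maps
$\Delta_\tau\to\Delta'_{\tau'}$ which are induced by $k$-isomorphisms. There are
at most $6[K:k]$ of them, and $\g\cong\g'$ if and only if there is at least one.

\paragraph{Direct sums.}
The centroid of a semisimple algebra is a product of fields. Its primitive
idempotents, found by factoring a polynomial, give the simple ideals. Two
semisimple algebras are isomorphic if and only if each isomorphism class of
simple ideals occurs equally often in both. We have just seen how to sort the
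ideals into classes, so Theorem~\ref{main} follows.

\section{Matrix Lie algebras}

\paragraph{Maps on the whole diagram.}
For Theorem~\ref{gi} we need the effect of each isomorphism of simple algebras
on all of $\Delta$, and not only on $\Delta_\tau$. The induced map commutes with
the Galois group of $k$. So if it is $\phi$ on $\Delta_\tau$, then it is
$\gamma\phi\gamma^{-1}$ on $\Delta_{\gamma\tau}$. It is therefore enough to
compute the action of $\gamma$ on $\Delta_\tau$ and on $\Delta'_{\tau'}$.

Let $K^*$ be the field generated by the $K(\omega_i)$ for $i\in\Delta_\tau$. It
has degree at most $6$ over $K$, and it is the same for $\g'$. The action of
$\gamma$ depends only on its restriction $\rho$ to $K^*$, and we can list these
embeddings $\rho$. The image component $\Delta_{\rho\tau}$ is known. If the
diagram has symmetries, we also need the image of $\omega_1$ in types $A_l$ and
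$E_6$, and the images of the half-spin weights in type $D_l$.

When $A(\omega_i)$ has been constructed, extend its scalars along $\rho$. Under
left multiplication the result is a direct sum of copies of
$V(\omega_{\gamma(i)})$, and Lemma~\ref{weights} identifies $\gamma(i)$. For the
half-spin weights with $l>8$, we identify $\gamma(i)$ from the equation
$P_{\gamma(i)}(x)=\rho(P_i(x))$, where $x\in\h$ and $P_i(x)\ne0$.

\paragraph{Reduction to graph isomorphism.}
Let $\g,\g'\subseteq\mathfrak{gl}_n(k)$ be semisimple. As in \cite{Gro}, we
encode the weights of the module $k^n$ in a graph. We add vertices which record
the diagram maps that are available over $k$. Among the simple ideals of $\g$
and $\g'$, choose one representative $\s$ of each isomorphism class, with
diagram $\Delta_\s$. Let $X(\g)$ be the coloured graph with the following three
kinds of vertex, each kind having its own colours.
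\begin{enumerate}
\item The nodes of $\Delta$, all of one colour.
\item A vertex of colour $\s$ for each map $\phi:\Delta_\s\to\Delta$ induced by
a $k$-isomorphism from $\s$ onto an ideal of $\g$. For each $j\in\Delta_\s$ it
is joined to $\phi(j)$ by an edge of colour $j$.
\item A vertex for each weight $\mu$ of $k^n$, coloured by its multiplicity.
It is joined to each node $\alpha$ by an edge of colour $\mu(h_\alpha)$.
\end{enumerate}
We have shown how to compute $X(\g)$ and $X(\g')$ by a polynomial-time
ff-algorithm.

A matrix which conjugates $\g$ to $\g'$ induces a bijection $\Delta\to\Delta'$,
and this extends to an isomorphism $X(\g)\to X(\g')$. Conversely, an isomorphism
of the graphs restricts to a bijection $\Delta\to\Delta'$. By the vertices of
the second kind, on the diagram of each simple ideal of $\g$ this bijection is
induced by a $k$-isomorphism onto an ideal of $\g'$. These combine to give an
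isomorphism $\psi:\g\to\g'$. By the vertices of the third kind, the given
representation of $\g$ has the same character as the one obtained through
$\psi$. So the two are equivalent over $\CC$, and hence over $k$. A matrix which
realises the equivalence conjugates $\g$ to $\g'$. The colours can be removed
by the usual gadgets.

\paragraph{The converse reduction.}
Grochow's construction \cite{Gro} works over any $k$. Given a graph without
isolated vertices, take one copy of $\mathfrak{sl}_2(k)$ for each vertex. Let
their direct sum act on the sum, over all edges, of the tensor products of the
adjoint modules of the two ends. Every permutation of the summands is induced
by an automorphism over $k$, and the highest weights of the module recover the
edges. So two such algebras are conjugate if and only if the graphs are
isomorphic. This proves Theorem~\ref{gi}.

\end{document}
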